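\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zl}{{\mathbb Z}_{(2)}}
\newcommand{\MR}{M{\mathbb R}}
\newcommand{\BPR}{BP{\mathbb R}}
\newcommand{\BPRn}{BP{\mathbb R}\langle n\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Real Johnson-Wilson coefficients from one exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I deduce the coefficient ring of $\BPRn$, in the corrected form of Hu's
theorem, from that of $\BPR$ by a diagram chase which uses neither a
spectral sequence nor the Tate diagram.
\end{abstract}

\maketitle

\section{Introduction}

At the prime $2$, the spectrum $BP\langle n\rangle$ is the quotient of $BP$
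by $v_{n+1},v_{n+2},\ldots$. This sequence is regular, so the coefficients
of the quotient are $\Zl[v_1,\ldots,v_n]$. The same construction, applied to
the Real Brown-Peterson spectrum $\BPR$, gives a $\Z/2$-equivariant spectrum
$\BPRn$. The $RO(\Z/2)$-graded ring $\BPR_\star$ was found by Hu and
Kriz~\cite{hk}, but every $v_k$ is a zero divisor in it. Passing from this
ring to $\BPRn_\star$ is therefore a separate problem.

Hu~\cite{hu} took up that problem in response to a question of
W.~S.~Wilson. Her calculation runs spectral sequences for the Tate, Borel
cohomology and geometric spectra of $\BPRn$, the last by induction from
$\BPR\langle 0\rangle$, and assembles the results in the Tate diagram. The
formula in~\cite{hu} omits one family of classes (see Section~2). The
complete answer is given by Greenlees and Meier~\cite[Section~4]{gm}, who
also work with the Borel cohomology spectral sequence and the Tate diagram.
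Another approach is the slice spectral sequence, which rests on the slice
theorem and the slice differentials of~\cite{hhr}; for a recent account,
see~\cite[Section~5]{wu}.

The purpose of this note is to give a direct proof. Equivariant and
nonequivariant homotopy groups are linked by an exact triangle, whose maps
are restriction, transfer, and multiplication by the Euler class $a$. The
classes built from $v_0,\ldots,v_n$ form an exact subtriangle for $\BPR$,
and a short chase shows that it embeds in the triangle for $\BPRn$. In the
quotient triangle, the nonequivariant term is only
$\Z/2[\sigma^{\pm 2^{n+1}}]$. Hence $a$ acts bijectively on the quotient
almost everywhere, and the answer can be read off.

The only calculation I quote is the ring $\BPR_\star$, which is also the
starting point of~\cite{hu} and~\cite{gm}. I do not use the differentials by
which it was obtained, the identification of $\BPR\langle 0\rangle$ with an
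Eilenberg-Mac~Lane spectrum, or the slice theorem. The Borel and Tate
coefficients come out of the same triangle, but they are not needed for the
main theorem.

Several ingredients are borrowed. The exact triangle is classical in Real
cobordism, and underlies Araki's forgetful spectral sequence~\cite{araki}.
The formula of Lemma~\ref{sparse}(c), which I read off from the ring, is an
exotic transfer of the kind derived from differentials
in~\cite[Theorem~4.4]{hhr4}. The use of the cells of the quotient in
Lemma~\ref{cells} is modelled on the proof of the reduction theorem
in~\cite{hhr}. What I add is the passage to the quotient triangle,
Proposition~\ref{key}.

Section~2 fixes notation and states the results. Section~3 constructs the
quotient triangle and obtains the Borel and Tate coefficients from it.
Section~4 proves the main theorem.

\section{Background on $\MR$-theory and statement of the results}

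Everything is localized at $2$, and spans are taken over $\Zl$. Let $\alpha$
be the sign representation of $\Z/2$. For a $\Z/2$-spectrum $X$, let
$X_{p,q}$ and $X^e_{p,q}$ be the groups of equivariant and of nonequivariant
homotopy classes of maps $S^{p+q\alpha}\to X$. An element of dimension
$p+q\alpha$ has \emph{column} $p$, \emph{twist} $q$, \emph{total degree}
$p+q$ and \emph{coweight} $p-q$. We have
$X^e_\star=\pi_*(X)[\sigma^{\pm1}]$, where $\sigma$ has dimension
$-1+\alpha$. The cofiber sequence
$\Z/2_+\to S^0\xrightarrow{a}S^\alpha$ gives a natural exact triangle
\begin{equation}\label{triangle}
\cdots\to X^e_{p+1,q-1}\xrightarrow{\ \partial\ }X_{p,q}
\xrightarrow{\ a\ }X_{p,q-1}\xrightarrow{\ r\ }X^e_{p,q-1}
\xrightarrow{\ \partial\ }X_{p-1,q}\to\cdots .
\end{equation}
Here $r$ is restriction, and $\partial$ is the transfer up to a factor of
$\sigma$. For a module spectrum, these maps are linear up to signs, which
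will play no role.

Write $M=\MR_{(2)}$ and $R=\BPR$. As in~\cite{hk}, $M$ is an $E_\infty$ ring
spectrum, so quotients of $M$-modules can be formed by the method
of~\cite{ekmm}. The spectrum $R$ is such a quotient of $M$, and the Real
Quillen idempotent gives a map of ring spectra $R\to M$ splitting the
quotient map. Thus the coefficients of any $M$-module form an
$R_\star$-module. There are classes $v_k\in R_\star$ of dimension
$(2^k-1)(1+\alpha)$ lifting the generators of $BP_*$, and we put $v_0=2$.

\begin{theor}[Hu-Kriz~\cite{hk}; see also the appendix of~\cite{gm}]
\label{hk}
The ring $R_\star$ is the $\Zl$-subalgebra of
\[ \Omega=\Zl[a,\sigma^{\pm2},v_1,v_2,\ldots]\big/
\big(a^{2^{k+1}-1}v_k:\ k\geq0\big) \]
generated by $a$ and the elements $v_{k,l}=v_k\sigma^{l2^{k+1}}$, for
$k\geq0$ and $l\in\Z$. The restriction to
$R^e_\star=\Zl[\sigma^{\pm1},v_1,v_2,\ldots]$ is given by setting $a=0$.
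\end{theor}

Fix $n\geq0$, and put $N=2^{n+1}$ and $U=\sigma^{-N}$. By definition,
\[ E=\BPRn=\hocolim_m E(n,m),\qquad
E(n,m)=R\wedge_M M/v_{n+1}\wedge_M\cdots\wedge_M M/v_m . \]
The underlying spectrum of $E$ is $BP\langle n\rangle$. Let
$E^h=F(E\Z/2_+,E)$ be its Borel cohomology spectrum, and
$t(E)=S^{\infty\alpha}\wedge E^h$ its Tate spectrum.

Let $B\subset R_\star$ be the subalgebra generated by $a$ and the $v_{k,l}$
with $k\leq n$, and let $J$ be the ideal of $B$ generated by these
$v_{k,l}$. We write $B[U]$ and $B[U^{\pm1}]$ for the subrings of $\Omega$
obtained by adjoining $U$ and $U^{\pm1}$. Multiplication by $U$ permutes the
generators of $J$, so $J$ is an ideal in both, and
\begin{equation}\label{modJ}
a^{N-1}J=0,\qquad B[U]/J=\Z/2[a,U],\qquad B[U^{\pm1}]/J=\Z/2[a,U^{\pm1}].
\end{equation}
Let $T$ be the $\Z/2$-vector space with basis $\theta_{i,j}$, for
$i,j\geq1$, where $\theta_{i,j}$ has dimension $-(jN+1)+(jN+i)\alpha$. Make
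$T$ a $B[U]$-module by
\[ JT=0,\qquad a\theta_{i,j}=\theta_{i-1,j},\qquad
U\theta_{i,j}=\theta_{i,j-1}, \]
where $\theta_{0,j}=\theta_{i,0}=0$.

\begin{theor}\label{borel}
The Borel cohomology and Tate coefficient rings of $\BPRn$ are
\[ E^h_\star=B[U^{\pm1}],\qquad t(E)_\star=\Z/2[a^{\pm1},U^{\pm1}]. \]
\end{theor}

\begin{theor}\label{main}
We have
\[ \BPRn_\star=B[U]\oplus T, \]
where $B[U]$ is a subring and $T$ is an ideal of square zero.
\end{theor}

These statements do not require choosing a multiplication on the spectrum
$E$. I first prove them as isomorphisms of $B$-modules. I then show that
each of $E_\star$ and $E^h_\star$ has exactly one $R_\star$-bilinear graded
product whose unit is the image of $1\in R_\star$, namely the one displayed.
The Tate ring is the localization $E^h_\star[a^{-1}]$.

In~\cite{hu}, the answer is printed as $B\oplus\Z/2[U,a]$. This needs two
amendments. First, the sum has to be read as $B[U]$, since the summands
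share the powers of $a$, and $2U$ is a nonzero element of $B$. Second, $T$
must be added, as in~\cite{gm}. It is lost in~\cite[Section~4]{hu}, where the
negative powers of $a$ contributing to Borel homology are listed without
their multiples by powers of $U$. As an independent check, take $n=0$, where
$E$ is known to represent Bredon cohomology with constant coefficients
$\Zl$. Then
$E_{-3,3}=\widetilde H^3(\Sigma{\mathbb R}P^2;\Zl)=\Z/2$, although $B[U]$
lies in even columns. The nonzero class is $\theta_{1,1}$.

Sorting Theorem~\ref{main} by twist gives the following.

\begin{coro}
The map $B\to\BPRn_\star$ is injective. In twist $q$, its cokernel consists
of a $\Z/2$ in column $jN$ for each $j$ with $0<jN\leq -q$, and a $\Z/2$ in
column $-jN-1$ for each $j$ with $0<jN<q$. In particular, the map is
bijective in twists $-N<q\leq N$.
\end{coro}

\section{The quotient triangle, and Borel and Tate cohomology}

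By a \emph{monomial of type $m$}, I mean an element
\[ a^t\,v\,v_{m,l},\qquad 0\leq t\leq 2^{m+1}-2, \]
where $v$ is a possibly empty product of $v_i$'s with $i\geq m$. Its
coweight is $t-l2^{m+2}$, and its total degree is at least $2^{m+1}-2-t$.
In a product of $v_{k,l}$'s, all the powers of $\sigma$ can be moved onto a
factor with the smallest $k$. So $R_\star$ is spanned by the monomials and
the powers of $a$, and $J$ is spanned by the monomials which involve no
$v_i$ with $i>n$. The relations of $\Omega$ show that, on both $R_\star$ and
$J$, the kernel of $a$ is spanned by the monomials with $t=2^{m+1}-2$. The
kernel of $r$ on $J$ is spanned by the monomials with $t>0$, so it equals
$aJ$.

\begin{lemma}\label{sparse}
{\rm(a)} $J$ vanishes in coweights congruent to $-2$ modulo $2N$.

{\rm(b)} The map $r$ is injective on $J$ in coweights divisible by $2N$, and
also in the dimension of each $v_{k,l}$.

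{\rm(c)} For all $k\geq0$ and $l\in\Z$, we have in $R_\star$, up to a unit
of $\Zl$,
\[ \partial\big(\sigma^{(2l-1)2^k}\big)=a^{2^{k+1}-2}\,v_{k,l}. \]
\end{lemma}

\begin{proof}
(a) For a monomial of type $m\leq n$, the number $2^{m+2}$ divides $2N$ but
does not divide $t+2$.

(b) Consider a monomial of type $m$ with $t>0$ and with coweight divisible
by $2^{k+2}$. Since $2^{m+2}$ does not divide $t$, we have $m>k$. Taking
$k=n$ gives the first claim. In general, $2^{k+2}$ now divides the positive
integer $2^{m+1}-t$. So the total degree is at least $2^{k+2}-2$, while that
of $v_{k,l}$ is $2^{k+1}-2$.

(c) A monomial $a^{2^{m+1}-2}\,v\,v_{m,l'}$ has coweight
$2^{m+1}(1-2l')-2$, which determines $m$ and $l'$. Hence, in the dimension
of $a^{2^{k+1}-2}v_{k,l}$, the kernel of $a$ is generated by this element.
By~\eqref{triangle}, that kernel is also the image under $\partial$ of
$\Zl\,\sigma^{(2l-1)2^k}$.
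\end{proof}

Let $P=\Zl[\sigma^{\pm1},v_1,\ldots,v_n]\subset R^e_\star$. In the dimension
of $U^j$, this is the group $\Zl U^j$. Let $K\subset P$ be the graded
subgroup which is $2\Zl U^j$ in these dimensions, for all $j\in\Z$, and is
equal to $P$ in all other dimensions. Additively, $P/K=\Z/2[U^{\pm1}]$.

\begin{lemma}\label{sub}
The triangle~\eqref{triangle} for $R$ restricts to an exact triangle
\[ \cdots\to K\xrightarrow{\ \partial\ }J\xrightarrow{\ a\ }J
\xrightarrow{\ r\ }K\to\cdots . \]
\end{lemma}

\begin{proof}
We have seen that $\ker(r|_J)=aJ$. From the monomials,
$r(R_\star)\cap P=\Zl+r(J)$ and $2\in r(J)\subset K$. Therefore
$\ker(\partial|_K)=r(R_\star)\cap K=r(J)$.

The group $K$ is spanned by its elements of the form $y\sigma^s$, with
$y\in\Zl[v_1,\ldots,v_n]$. If $N$ divides $s$, then
$y\in(v_0,\ldots,v_n)$, so $y\sigma^s$ lies in $r(J)$ and is killed by
$\partial$. Otherwise $y$ is arbitrary, and $s=(2l-1)2^k$ with $k\leq n$.
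By Lemma~\ref{sparse}(c), $\partial K$ is thus spanned by the elements
$a^{2^{k+1}-2}\,y\,v_{k,l}$ with $k\leq n$. These span $\ker(a|_J)$.
\end{proof}

For the rest of this section, $X$ is either $E$ or $E^h$, and $f\colon R\to
X$ is the canonical map. In both cases, $f$ identifies $P$ with
$X^e_\star$.

\begin{prop}\label{key}
The map $f$ is injective on $J$. The quotient $C=X_\star/f(J)$ lies in an
exact triangle
\[ \cdots\to\Z/2[U^{\pm1}]\xrightarrow{\ \partial\ }C\xrightarrow{\ a\ }C
\xrightarrow{\ r\ }\Z/2[U^{\pm1}]\to\cdots . \]
\end{prop}

\begin{proof}
Let $I=J\cap\ker f$, and let $x\in I$ be homogeneous and nonzero. Since $f$
is injective on $P$, we have $r(x)=0$, so $x=ay$ with $0\neq y\in J$. Then
$af(y)=0$, so $f(y)=\partial f(z)=f(\partial z)$ for some $z\in P$. The
classes $\partial U^j$ have coweight $2jN-2$, and by Lemma~\ref{sparse}(a),
$y$ does not. So $z$ is not in the dimension of any $U^j$, and hence
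$z\in K$. It follows that $y-\partial z\in I$ and $x=a(y-\partial z)$. Thus
$I=aI$, and so $I=a^{N-1}I=0$.

The exact triangle of Lemma~\ref{sub} therefore embeds in the
triangle~\eqref{triangle} for $X$. The quotient of an exact complex by an
exact subcomplex is exact.
\end{proof}

From now on, I regard $J$ as a submodule of $X_\star$. For $p=jN$, the
proposition gives an exact sequence
\begin{equation}\label{five}
0\to C_{p,1-p}\xrightarrow{\ a\ }C_{p,-p}\xrightarrow{\ r\ }\Z/2\{U^j\}
\xrightarrow{\ \partial\ }C_{p-1,1-p}\xrightarrow{\ a\ }C_{p-1,-p}\to0 .
\end{equation}
It also says that \emph{every map $a\colon C_{p,q}\to C_{p,q-1}$ which does
not appear in one of these sequences is bijective}. As $N\geq2$, each column
has at most one exceptional map. So a column of $C$ equals its limit above
that map and its colimit below it. Because $a^{N-1}J=0$, these are the same
as the limit and colimit, along multiplication by $a$, of the column of
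$X_\star$:
\[ L_p=\lim_q X_{p,q},\qquad \Phi_p=\colim_q X_{p,q}. \]
(The $\Phi_p$ are the homotopy groups of the geometric fixed points of $X$.)
Thus~\eqref{five} is, term by term,
\begin{equation}\label{fivelim}
0\to L_{jN}\to\Phi_{jN}\xrightarrow{\ r\ }\Z/2\{U^j\}
\xrightarrow{\ \partial\ }L_{jN-1}\to\Phi_{jN-1}\to0,
\end{equation}
and for $p\not\equiv0,-1$ modulo $N$, we have $L_p\cong C_{p,q}\cong\Phi_p$
for all $q$.

The next lemma will recover $X_\star$ from $J$ and $C$.

\begin{lemma}\label{lift}
Suppose given, for all $j\geq0$, homogeneous classes $w_j\in X_\star$ with
$r(w_j)=U^j$ and $w_0=f(1)$. Then $U^j\mapsto w_j$ defines a $B$-linear map
$\phi\colon B[U]\to X_\star$. If such classes are given for all $j\in\Z$,
the same holds for $B[U^{\pm1}]$.
\end{lemma}

\begin{proof}
For $k\leq n$, put $\delta=v_{k,l}w_j-f(v_{k,l}U^j)$. This class is killed
by $r$ and by $a^{N-1}$, and has the dimension of some $v_{k,l'}$. Its
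column $p$ satisfies $p+1\equiv2^k$ modulo $2^{k+1}$, so $p\not\equiv-1$
modulo $N$. Hence $a$ is injective on this column of $C$, and $\delta\in J$.
By Lemma~\ref{sparse}(b), $\delta=0$. It follows that $xw_j=f(xU^j)$ for all
$x\in J$.

Now suppose $\sum b_jU^j=0$ with $b_j\in B$. By~\eqref{modJ}, all the $b_j$
lie in $J$, so $\sum b_jw_j=f(\sum b_jU^j)=0$. Thus $\phi$ is well defined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{borel}, as $B$-modules]
Take $X=E^h$. By the Milnor sequence, $L_p$ is a quotient of the group of
maps $S^p\wedge S^{\infty\alpha}\to E^h$. This group is zero, since
$S^{\infty\alpha}\wedge E\Z/2_+$ is contractible. So $C$ is concentrated in
the columns $jN$, and $r$ in~\eqref{fivelim} is bijective. In particular, a
unit multiple of $U^j$, and hence $U^j$ itself, lifts to a class
$w_j\in X_\star$; we take $w_0=f(1)$. The classes $a^tw_j$, for $t\geq0$ and
$j\in\Z$, form a basis of $C$. Therefore
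$\phi\colon B[U^{\pm1}]\to X_\star$ is the identity on $J$ and bijective
modulo $J$, so it is an isomorphism. Inverting $a$ gives $t(E)_\star$.
\end{proof}

\section{The coefficients of $\BPRn$}

Now take $X=E$. To evaluate~\eqref{fivelim}, we need two facts, both of
which come directly from the definition of $E$ as a quotient.

\begin{lemma}\label{cells}
{\rm(a)} $\Phi_p=\Z/2$ if $p$ is a nonnegative multiple of $N$, and
$\Phi_p=0$ otherwise.

{\rm(b)} For each $j\geq0$, there is a class $w_j\in E_\star$ with
$r(w_j)=U^j$, and $w_0=f(1)$.
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{hk}, $R_\star[a^{-1}]=\Z/2[a^{\pm1}]$, and every $v_m$
is zero in this ring. So $\Phi_*(R)$ is a single $\Z/2$ in degree $0$, and
the cofiber sequence for killing $v_m$ gives short exact sequences
\[ 0\to\Phi_p\big(E(n,m-1)\big)\to\Phi_p\big(E(n,m)\big)
\to\Phi_{p-2^m}\big(E(n,m-1)\big)\to0, \]
where $E(n,n)=R$. In the colimit, we get one $\Z/2$ for each sum of distinct
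powers $2^m$ with $m>n$. Each nonnegative multiple of $N$ is such a sum in
exactly one way.

(b) By Lemma~\ref{sparse}(c) with $l=0$, the class $\partial\sigma^{-2^k}$
is a multiple of $v_k$, so it maps to zero in $(M/v_k)_\star$.
By~\eqref{triangle}, some $u_k\in(M/v_k)_\star$ restricts to
$\sigma^{-2^k}$ times the unit class. Write $jN=\sum_{k\in S}2^k$; all
$k\in S$ exceed $n$. Smash together over $M$ the $u_k$ for $k\in S$ and the
unit classes of the remaining factors of $E(n,m)$, for large $m$. The image
of this product in $E_\star$ restricts to $\pm U^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, as $B$-modules]
By Lemma~\ref{cells}(a), the columns $p\not\equiv0,-1$ modulo $N$ of $C$
vanish, and so does the last group in~\eqref{fivelim}.

For $j\geq0$, the map $r$ in~\eqref{fivelim} is a surjection
$\Z/2\to\Z/2$, by Lemma~\ref{cells}. So $L_{jN}=L_{jN-1}=0$. Column $jN$ of
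$C$ has basis $a^tw_j$, $t\geq0$, and column $jN-1$ vanishes.

For $j\geq1$, we have $\Phi_{-jN}=0$. So column $-jN$ of $C$ vanishes, and
$L_{-jN-1}=\Z/2$. The nonzero element of this limit gives classes
$\theta_{i,j}\in E_{-jN-1,\,jN+i}$, $i\geq1$, with
$2\theta_{i,j}=0$ and $a\theta_{i+1,j}=\theta_{i,j}$, whose images form a
basis of column $-jN-1$ of $C$. By Lemma~\ref{sparse}(a), $J$ vanishes in
the dimension of $\theta_{1,j}$, so
\begin{equation}\label{socle}
\theta_{1,j}=\partial U^{-j},\qquad a\theta_{1,j}=0 .
\end{equation}
Also $J\theta_{i,j}=0$, because $\theta_{i,j}$ is divisible by $a^{N-1}$.

These classes, together with Lemma~\ref{lift}, define a $B$-linear map
$B[U]\oplus T\to E_\star$. It is the identity on $J$, and modulo $J$ it
carries a basis to a basis. Hence it is an isomorphism.
\end{proof}

It remains to justify the word ``ring''. Identify $E_\star$ with
$B[U]\oplus T$. Then $T$ consists of the elements divisible by every power
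of $a$, so it is killed by $r$. Moreover, $a^e$ is injective on the part of
$T$ in total degree $e$.

\begin{proof}[Proof of the multiplicative statements]
\emph{Existence.} We must check that each generator $g$ of $R_\star$ acts
on $B[U]\oplus T$ as multiplication by $f(g)$. This is known for $g\in B$,
so let $g=v_{k,l}$ with $k>n$, and put $e=2^{k+1}-2$. The class $gw_j$ has
total degree $e>0$, so it lies in $J\oplus T$. It is killed by $r$ and has
coweight divisible by $2N$, so it lies in $T$ by Lemma~\ref{sparse}(b). In
particular $f(g)\in T$, and multiplication by $f(g)$ kills $J\oplus T$. So
does $g$: for $x\in J$ we have $gf(x)=xf(g)=0$, and $gT=0$ because a power
of $a$ kills $g$. Finally, $a^eg=\partial U^m$ for some $m$, by
Lemma~\ref{sparse}(c). Using~\eqref{socle} and the vanishing of
$\partial U^i$ in $E_\star$ for $i\geq0$, we get
\[ a^e\,gw_j=\partial U^{m+j}=U^j\cdot\partial U^m=a^e\,U^jf(g). \]
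Since $a^e$ is injective here, $gw_j=U^jf(g)$.

\emph{Uniqueness.} Consider any $R_\star$-bilinear graded product with unit
$f(1)$. Multiplication by an element of $f(R_\star)$ is determined by the
module structure. This applies to $J$ and to the $\theta_{1,j}$. Since
$2w_i\in J$, we get $2w_iw_j=2w_{i+j}$. In this dimension $r$ is injective
on $J$ and on $C$, so there is no $2$-torsion, and $w_iw_j=w_{i+j}$. By
divisibility, $T$ is a two-sided ideal. It has square zero, since each of
its elements is also killed by a power of $a$. Lastly,
$w_m\theta_{i,j}\in T$ is determined by
$a^{i-1}w_m\theta_{i,j}=w_m\theta_{1,j}$, and likewise in the other order.

For $E^h_\star$, both arguments apply with $T$ replaced by $0$ and with
$w_j$ defined for all $j\in\Z$. This completes the proofs of
Theorems~\ref{borel} and~\ref{main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{araki} S.~Araki, \emph{Forgetful spectral sequences}, Osaka J.
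Math. 16 (1979), 173--199.

\bibitem{ekmm} A.~D. Elmendorf, I.~Kriz, M.~A. Mandell and J.~P. May,
\emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys
Monogr. 47, Amer. Math. Soc., 1997.

\bibitem{gm} J.~P.~C. Greenlees and L.~Meier, \emph{Gorenstein duality for
Real spectra}, Algebr. Geom. Topol. 17 (2017), 3547--3619;
arXiv:1607.02332.

\bibitem{hhr} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the
nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184
(2016), 1--262.

\bibitem{hhr4} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{The slice
spectral sequence for the $C_4$ analog of real $K$-theory}, Forum Math. 29
(2017), 383--447; arXiv:1502.07611.

\bibitem{hu} P.~Hu, \emph{On Real-oriented Johnson-Wilson cohomology},
Algebr. Geom. Topol. 2 (2002), 937--947.

\bibitem{hk} P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an
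analogue of the Adams-Novikov spectral sequence}, Topology 40 (2001),
317--399.

\bibitem{wu} Y.~Wu, \emph{Burklund-Lin-Wang-Xu methods in the cofiber-of-tau
formalism and applications to equivariant slice differentials}, preprint
(2026), arXiv:2606.02779.

\end{thebibliography}

\end{document}
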